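\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\Eb}{\overline{\mathcal E}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Enriched curves and their torsion-free limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

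\begin{abstract}
Main\`o's moduli space of enriched curves is compactified by a blowup of $\Mb_g$, whose fibers Abreu and Pacini described as toric varieties. We prove that, over $\mathbb Z$, this blowup is the fine moduli stack of stable curves with a collection of simple torsion-free rank-$1$ sheaves admitting nonzero products that are associative up to scalars. The proof rests on scheme-theoretic equations for the blowup which involve only contractions of the dual graph with at most four vertices, and this bound is sharp. We also disprove the conjecture of Abreu and Pacini identifying the fibers with moduli spaces of weighted rational curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the way in which enriched structures on stable curves degenerate. When smooth curves specialize to a reducible nodal curve $Y$ in a regular family $\mathcal Y$, a line bundle has many limits. They differ by products of the sheaves $\O_{\mathcal Y}(Y_i)|_Y$, where the $Y_i$ are the components of $Y$. For curves of compact type these sheaves depend on $Y$ alone, a fact on which the limit linear series of \cite{EH} rely. In general they depend on $\mathcal Y$, and Main\`o \cite{maino} called their collection an enriched structure on $Y$; see also \cite{EM}. She constructed the moduli space $\E_g$ of enriched curves as an open subset of an iterated blowup $\Eb_g$ of $\Mb_g$.

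Abreu and Pacini \cite{AP} introduced the tropical version of this notion. They used it to show that the fiber of $\Eb_g\to\Mb_g$ over a complex curve $Y$ without automorphisms is a toric variety $\E_Y$, and they gave binomial equations for $\E_Y$ in a product of projective spaces \cite[Theorems 1.2 and 1.3]{AP}. Their aim was a modular description, and in \cite[Section 6]{AP} they left the following problems open.
\begin{enumerate}
\item At the boundary of $\E_Y$, Main\`o's line bundles degenerate to torsion-free sheaves. Find conditions that characterize the resulting collections of sheaves, and so describe $\E_Y$, or better $\Eb_g$, as a moduli space.
\item Decide whether $\E_Y$ is the moduli space of rational curves with vector weights proposed in \cite[Conjecture 6.1]{AP}.
\end{enumerate}

Two modular compactifications of $\E_g$ have appeared since. The one of Biesel and Holmes \cite{BH} parametrizes torsion-free quotients of ideal sheaves pulled back from a chart of the moduli of curves, subject to conditions on Fitting supports; its regularity is left open there. They point out the basic difficulty in Problem (1): Main\`o requires a tensor product to be trivial, and this forces the factors to be invertible. Spelier \cite{S} constructed a smooth logarithmic blowup, parametrizing log curves in which every bond of the dual graph has a shortest edge. It is locally the same toric modification as $\Eb_g$, so it gives $\Eb_g$ a modular meaning in terms of logarithmic structures. As far as we know, neither work characterizes the limit sheaves by intrinsic conditions.

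We solve Problem (1) over arbitrary locally Noetherian bases. Following \cite{BH}, a \emph{hemisphere} of $Y$ is a connected proper subcurve $Z$ whose complementary subcurve $Z^c$ is connected. We write $\I_Z$ for its ideal sheaf. A \emph{complete partition} of $Y$ is a decomposition into connected subcurves, without common components, any two of which meet. Our main result, contained in Theorem \ref{thm:moduli} and Corollary \ref{cor:strata}, is the following.

\begin{Thm}\label{thm:A}
Let $Y$ be a stable curve over an algebraically closed field, and put $F_Y=\O_Y$. The points of $\E_Y$ correspond bijectively to the collections $(F_Z)$ of isomorphism classes of sheaves on $Y$, indexed by the hemispheres, with the following properties.
\begin{enumerate}
\item[\textup{(E)}] $F_Z$ is a nonsplit extension of $\I_Z$ by $\O_Z$.
\item[\textup{(P)}] If $Z,W$ are hemispheres without common components and $Z\cup W$ is a hemisphere or is $Y$, there is a nonzero map $F_Z\otimes F_W\to F_{Z\cup W}$.
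\item[\textup{(A)}] For every complete partition $(Z_1,Z_2,Z_3,Z_4)$, the two induced maps
\[
(F_{Z_1}\otimes F_{Z_2})\otimes F_{Z_3}\to F_{Z_1\cup Z_2\cup Z_3},\qquad
F_{Z_1}\otimes (F_{Z_2}\otimes F_{Z_3})\to F_{Z_1\cup Z_2\cup Z_3}
\]
are proportional.
\end{enumerate}
With the definition in families given in Section \ref{sec:moduli}, $\Eb_g$ is the fine moduli stack over $\mathbb Z$ of stable curves of genus $g$ with such a collection. Main\`o's enriched structures are the collections of invertible sheaves.
\end{Thm}

The products in (P) turn out to be unique up to scalars, so they are not additional data. For line bundles they are isomorphisms and (A) is automatic. Thus (A) is a condition that only the boundary detects.

The proof needs equations for $\Eb_g$ that involve few subcurves at a time. The next result, contained in Theorem \ref{thm:equations} and Corollary \ref{cor:toric}, strengthens \cite[Theorem 1.3]{AP}.

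\begin{Thm}\label{thm:B}
Let $U\to\Mb_g$ be a small \'etale neighborhood, over $\mathbb Z$, of a stable curve $Y$ with dual graph $\Gamma$. Then $\Eb_g\times_{\Mb_g}U$ is the closed subscheme of $U\times\prod_B\mathbb P^B$, the product being over the bonds of $\Gamma$, defined by the explicit binomials \eqref{eq:lin}, \eqref{eq:quad} and \eqref{eq:cub} attached to the complete partitions of $Y$ with at most four parts. In particular, \eqref{eq:quad} and \eqref{eq:cub} define $\E_Y$ as a scheme.
\end{Thm}

Our equations for $\E_Y$ form a subset of those in \cite[Theorem 5.5]{AP}. The argument given there computes the relations among characters, which determines the intersection with the dense torus. The work here lies at the boundary, where equations that are redundant on the torus become necessary. In Propositions \ref{prop:sharp} and \ref{prop:nogo} we show that the conditions of Theorem \ref{thm:A} cannot be relaxed.

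\begin{Thm}\label{thm:C}
For every $Y$ and every complete partition of $Y$ with three or four parts, the conditions attached to that partition do not follow from the others. In particular, \textup{(A)} can be omitted if and only if the dual graph of $Y$ has no $K_4$ minor. Moreover, \textup{(A)} cannot be replaced by conditions on the isomorphism classes of individual sheaves built from the $F_Z$ by $\otimes$ and $\mathcal Hom$.
\end{Thm}

Finally, Problem (2) has a negative answer. For biconnected dual graphs with at least two edges, the conjecture holds only when there are two vertices. After the natural amendment of its stability condition, it holds only for these graphs and for cycles (Proposition \ref{prop:conj}).

The paper is organized in the following way. Section \ref{sec:prelim} contains three lemmas on graphs and recalls the blowup $\Eb_g$. In Section \ref{sec:equations} we prove Theorem \ref{thm:B}. In Section \ref{sec:twisters} we classify families of sheaves satisfying (E) and compute the maps between them. In Section \ref{sec:moduli} we prove Theorems \ref{thm:A} and \ref{thm:C}, and in Section \ref{sec:final} we treat the conjecture.

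\section{Preliminaries}\label{sec:prelim}

Base schemes are locally Noetherian, and $g\geq2$. A vector with entries in a local ring is \emph{unimodular} if one of its entries is a unit. Two elements of a module are \emph{proportional} if one is a multiple of the other. For a finite set $B$, we write $\mathbb P^B$ for the projective space over $\mathbb Z$ with coordinates $(x_e)_{e\in B}$.

\subsection{Graphs}
Let $\Gamma$ be a finite connected graph with edge set $E$; loops and multiple edges are allowed. It is \emph{biconnected} if it is a single loop, or if it has an edge and has neither loops nor cut vertices. Its \emph{blocks} are its maximal biconnected subgraphs.

A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. A \emph{hemisphere} is a connected set $Z$ with connected complement $Z^c$. The edges joining $Z$ to $Z^c$ form the \emph{bond} $B_Z$. For $X\subset E$, let $\Gamma_X$ be the graph with edge set $X$ obtained by contracting all other edges. Its bonds are the bonds of $\Gamma$ contained in $X$. We call $X$ biconnected if $\Gamma_X$ is.

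We use the following standard facts (see \cite[Chapters 2 and 4]{Ox}). A bond meets a cycle in an even number of edges. Two distinct edges lie in the same block if and only if they lie in a common cycle, if and only if they lie in a common bond. Hence the union of two biconnected sets with a common edge is biconnected.

A \emph{complete $r$-partition} is a partition of the vertices into connected sets $Z_1,\dots,Z_r$ such that, for all $i\ne j$, the set $E_{ij}$ of edges joining $Z_i$ to $Z_j$ is nonempty. Its \emph{edge set} is $\bigcup E_{ij}$. The edge set of a complete $3$-partition is called a \emph{triangle}, with \emph{sides} $E_{12},E_{13},E_{23}$. A triangle contains exactly three bonds, the unions of two sides. A complete $4$-partition exists if and only if $\Gamma$ has a $K_4$ minor.

\begin{Def}
Two distinct bonds are \emph{adjacent} if they lie in a common triangle, or if they are $B_{Z_1\cup Z_2}$ and $B_{Z_1\cup Z_3}$ for some complete $4$-partition.
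\end{Def}

In both cases the union of the two bonds is the edge set of the partition. Bonds that are adjacent in $\Gamma_X$ are adjacent in $\Gamma$.

\begin{Lem}\label{lem:triangle}
If $\Gamma$ is biconnected, $B$ is a bond and $e\notin B$, then some triangle contains $B\cup\{e\}$.
\end{Lem}
\begin{proof}
Write $B=B_Z$ with both ends of $e$ in $Z$, and take a cycle through $e$ and an edge of $B$. Follow it away from $e$, in both directions, until it is about to leave $Z$. This gives two disjoint paths in $Z$, each joining an end of $e$ to a vertex with a neighbor in $Z^c$. Adding the remaining vertices of $Z$ one at a time, enlarge them to a partition of $Z$ into connected sets $Z_1,Z_2$. Then $(Z_1,Z_2,Z^c)$ is complete.
\end{proof}

For an edge $q$, let $\bar q$ be the set of edges with the same ends as $q$.

\begin{Lem}\label{lem:contract}
Let $\Gamma$ be biconnected with at least three vertices, and let $T$ be a spanning tree. Then $E\setminus\bar q$ is biconnected for at least two edges $q\in T$.
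\end{Lem}
\begin{proof}
For $q\in T$, let $D_q$ be the bond meeting $T$ only in $q$. An edge lies in $D_q$ exactly when $q$ lies on the path in $T$ between its ends, so $\bigcup_{q'\neq q}D_{q'}=E\setminus\bar q$.

Let $H$ be the intersection graph of the sets $D_q$. If $H$ were disconnected, $E$ would split into two nonempty parts such that each fundamental cycle of $T$ lies in one part. Every cycle is a sum modulo $2$ of fundamental cycles, so it would also lie in one part, contradicting biconnectedness. Thus $H$ is connected, and it has two vertices $q$ such that $H-q$ is connected. For these, $\bigcup_{q'\neq q}D_{q'}$ is biconnected.
\end{proof}

The next lemma is in the spirit of Tutte's path theorem \cite{Tutte}, which joins the bonds through one edge by moves inside triangles. For two edges we also need complete $4$-partitions.

\begin{Lem}\label{lem:chain}
Let $B,B'$ be bonds containing two distinct edges $e,f$. Then $B$ and $B'$ are joined by a sequence of bonds containing $e$ and $f$ in which consecutive terms are adjacent.
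\end{Lem}
\begin{proof}
We use induction on $|E|$. Passing to $\Gamma_{B\cup B'}$, we may assume that $B\cup B'=E$ and $B\ne B'$. It suffices to find a bond $D\ni e,f$, adjacent to $B$, with $D\cup B'\ne E$. Write $B=B_Z$ and $B'=B_W$. Each of $Z,Z^c,W,W^c$ contains exactly one end of $e$ and one end of $f$.

Suppose first that one of $Z,Z^c$, say $Z$, has a vertex $v$ that is not an end of $e$ or $f$ and such that $Z\setminus\{v\}$ is connected. Whichever of $W,W^c$ contains $v$ is connected and contains another vertex, so there is an edge $h\notin B'$ at $v$. Then $h\in B$, so $(Z\setminus\{v\},\{v\},Z^c)$ is complete. The bond $D=B_{Z\setminus\{v\}}$ contains $e,f$ and does not contain $h$.

Otherwise, the leaves of any spanning tree of $Z$ or $Z^c$ are ends of $e$ or $f$. So $Z$ and $Z^c$ are spanned by paths $a_0\cdots a_r$ and $b_0\cdots b_s$, with $e=a_0b_0$ and $f=a_rb_s$. These paths and $e,f$ form a cycle through all vertices. All its edges lie in $B'$, because $B\cup B'=E$. Hence its vertices lie alternately in $W$ and $W^c$, and there are at least four of them since $B\neq B'$.

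Draw the cycle as a convex polygon and all edges as segments. Among four consecutive vertices, two are joined by a path in $W$ and the other two by a path in $W^c$, and these paths must cross. So there are two crossing edges outside $B'$. They lie in $B$, so they are $h=a_ib_j$ and $h'=a_{i'}b_{j'}$ with $i<i'$ and $j>j'$. The partition
\begin{align*}
Z_1&=\{a_0,\dots,a_i\},& Z_2&=\{a_{i+1},\dots,a_r\},\\
Z_3&=\{b_j,\dots,b_s\},& Z_4&=\{b_0,\dots,b_{j-1}\}
\end{align*}
is then complete. We have $B=B_{Z_1\cup Z_2}$, and $D=B_{Z_1\cup Z_3}$ contains $e,f$ and does not contain $h$.
\end{proof}

\subsection{Enriched graphs}\label{sub:enriched}
We recall \cite[Definitions 3.1 and 3.20]{AP}. An \emph{enriched structure} on $\Gamma$ is a preorder $p$ on $E$ obtained by the following recursion. In each block, choose a nonempty set $S$ of edges and declare $e\lesssim_p f$ for all $e\in S$ and all $f$ in the block; then contract $S$ and repeat. By construction, $\{f: e\lesssim_pf\}$ is biconnected for every $e$. If each chosen set has one element, $p$ is a partial order and is called \emph{generic}.

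Let $K(\Gamma,p)\subset\mathbb R^E_{>0}$ consist of the vectors $\ell$ such that $\ell_e\le\ell_f$ whenever $e\lesssim_pf$, with equality exactly when also $f\lesssim_pe$. The closures of these cones and their faces form a fan $\Sigma_\Gamma$ subdividing $\mathbb R^E_{\geq0}$.

For a bond $B$, let $J_B=(t_e:e\in B)\subset\mathbb Z[t_e:e\in E]$. Let $\Bl_\Gamma$ be the blowup of $\mathbb A^E_{\mathbb Z}$ along $\prod_BJ_B$. Equivalently, it is the closure in
\[
P_\Gamma:=\mathbb A^E_{\mathbb Z}\times\prod_B\mathbb P^B
\]
of the graph of the rational map $t\mapsto(t|_B)_B$. We recover in Corollary \ref{cor:toric} that $\Bl_\Gamma$ is the smooth toric scheme with fan $\Sigma_\Gamma$; compare \cite[Proposition 3.23]{AP} and \cite{S}.

\subsection{The Main\`o blowup}\label{sub:blowup}
Let $Y$ be a stable curve of genus $g$ over a separably closed field, with dual graph $\Gamma$. We identify subcurves of $Y$ with sets of vertices, and nodes with edges. By the deformation theory of stable curves \cite{DM}, the point $[Y]$ of the stack $\Mb_g$ over $\mathbb Z$ has an \'etale neighborhood $U$ with a smooth map $(t_e)\colon U\to\mathbb A^E_{\mathbb Z}$ such that the universal curve $\mathcal C_U$ has the following properties.
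\begin{enumerate}[label=(\roman*)]
\item Its nonsmooth locus is a disjoint union of sections over the divisors $t_e=0$, along which it is \'etale locally given by $uv=t_e$.
\item The dual graph of a geometric fiber is $\Gamma_X$, where $X=\{e:t_e=0\}$.
\item For each hemisphere $Z$, over $V(J_{B_Z})$ it is obtained by gluing two flat families of connected curves $\mathcal Z$ and $\mathcal Z^c$, extending $Z$ and $Z^c$, along the sections indexed by $B_Z$.
\end{enumerate}
We call $U$ a \emph{chart} centered at $Y$. By (ii), the ideals $\prod_BJ_B\O_U$ glue to an ideal sheaf on $\Mb_g$. Let $\Eb_g$ be its blowup. Then
\[
\widetilde U:=\Eb_g\times_{\Mb_g}U=\Bl_\Gamma\times_{\mathbb A^E}U,
\]
and the fiber $\E_Y$ of $\Eb_g$ over $[Y]$ is the fiber of $\Bl_\Gamma$ over $t=0$. The fan $\Sigma_\Gamma$ is the result of the star subdivisions that correspond to Main\`o's sequence of blowups \cite[Proposition 3.24 and Corollary 5.9]{AP}. Hence, over $\mathbb C$, our $\Eb_g$ and $\E_Y$ are those of \cite{AP}.

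\section{The equations of the blowup}\label{sec:equations}

In this section we prove Theorem \ref{thm:B}. We first treat the combinatorial problem posed by the torus fixed points, and then pass to points with values in any local ring.

\subsection{Choosing an edge in every bond}
Suppose that an edge $m(B)\in B$ has been chosen in every bond of $\Gamma$. A \emph{leader} of a biconnected set $X$ is an edge $e\in X$ such that $m(B)=e$ for every bond $B$ with $e\in B\subset X$. A leader is unique, because any two edges of $X$ lie in a bond contained in $X$. It is also the leader of every biconnected subset of $X$ that contains it.

\begin{Prop}\label{prop:leader}
Assume that
\begin{enumerate}
\item[\textup{(C1)}] if $B,B'$ are adjacent and $m(B),m(B')\in B\cap B'$, then $m(B)=m(B')$;
\item[\textup{(C2)}] $m$ takes the same value on two of the three bonds of each triangle.
\end{enumerate}
Then every biconnected set has a leader.
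\end{Prop}
\begin{proof}
The hypotheses pass to contractions. By induction on $|E|$, we may assume that $E$ is biconnected and that its proper biconnected subsets have leaders. The cases of one and two vertices are trivial, and the case of three is (C2). So let $\Gamma$ have at least four vertices. By Lemma \ref{lem:contract}, there is an edge $p$ such that $X_1=E\setminus\bar p$ is biconnected. Let $e$ be its leader.

We claim that $m(C)\in\bar p\cup\{e\}$ for every bond $C$ containing $e$ and $p$. Suppose instead that $f=m(C)\notin\bar p\cup\{e\}$. Write $C=B_Z$. Spanning trees of $Z$ and $Z^c$ together form a spanning tree $T$ of $\Gamma_{X_1}$, disjoint from $C$. By Lemma \ref{lem:contract}, we can choose $q\in T$ such that the set $X_0$ of edges of $\Gamma_{X_1}$ not parallel to $q$ is biconnected and contains $e$. We have
\[
E\setminus X_0=\bar p\cup\bar q\cup N,
\]
where $\bar q$ is taken in $\Gamma$ and $N$ is the set of edges forming a $3$-cycle with $p$ and $q$. The bond $C$ contains $\bar p$ and misses $\bar q$, so it contains $N$. Therefore $X_2:=E\setminus\bar q$ equals $X_0\cup C$, which is biconnected since $e\in X_0\cap C$.

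If the leader of $X_2$ were in $X_0$, it would be the leader $e$ of $X_0$, and then $m(C)=e$. So it lies in $C\setminus X_0$. It thus equals $m(C)=f$, and $f\in N$. Consequently, a bond containing $e$ and $f$ misses $p$ or $q$. It then lies in $X_1$ or $X_2$, so the value of $m$ on it is $e$ or $f$. By Lemma \ref{lem:chain} and (C1), $m$ is constant on the bonds containing $e$ and $f$. But one of them lies in $X_1$ and has value $e$, while $m(C)=f$. This contradiction proves the claim.

Every bond containing $e$ and $p$ contains $\bar p\cup\{e\}$. By the claim, Lemma \ref{lem:chain} and (C1), $m$ has a constant value $e'$ on these bonds. If $e'=e$, then $e$ is a leader of $E$.

Otherwise $e'\in\bar p$, and we check that $e'$ is a leader. Let $D$ be a bond containing $e'$; we may assume $e\notin D$. By Lemma \ref{lem:triangle}, a triangle contains $D\cup\{e\}$. Its other two bonds both contain $e$. One of them contains $\bar p$ and has value $e'$, and the other lies in $X_1$ and has value $e$. As $e\notin D$, (C2) gives $m(D)=e'$.
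\end{proof}

\subsection{Points over local rings}
Let $R$ be a local ring. An $R$-point $(t,x)$ of $P_\Gamma$ consists of $t\in R^E$ and of unimodular vectors $x^B\in R^B$, each defined up to a unit. For $X\subset E$, a vector $y\in R^X$ is \emph{compatible} if $y|_B\in Rx^B$ for every bond $B\subset X$. A \emph{generator} for $X$ is a compatible unimodular vector.

\begin{Lem}\label{lem:generator}
If $X$ is biconnected and has a generator $y$, every compatible vector in $R^X$ is a multiple of $y$.
\end{Lem}
\begin{proof}
Let $y_e$ be a unit. It suffices to show that a compatible $z$ with $z_e=0$ vanishes. Any other edge of $X$ lies in a bond $B$ with $e\in B\subset X$. Since $x^B_e$ divides $y_e$, it is a unit, and so $z|_B=0$.
\end{proof}

Consider the following equations on $P_\Gamma$:
\begin{align}
t_ex^B_f&=t_fx^B_e &&\text{for } e,f\in B,\label{eq:lin}\\
x^B_ex^{B'}_f&=x^B_fx^{B'}_e &&\text{for $B,B'$ adjacent and } e,f\in B\cap B',\label{eq:quad}\\
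x^{B_1}_{e_1}x^{B_2}_{e_2}x^{B_3}_{e_3}&=x^{B_1}_{e_2}x^{B_2}_{e_3}x^{B_3}_{e_1}&&\text{for $B_1,B_2,B_3$ the bonds of a triangle,}\label{eq:cub}
\end{align}
where in \eqref{eq:cub} we take $e_1\in B_1\cap B_3$, $e_2\in B_1\cap B_2$ and $e_3\in B_2\cap B_3$. Equation \eqref{eq:lin} says that $t$ is compatible.

\begin{Thm}\label{thm:equations}
For a point $(t,x)$ of $P_\Gamma$ with values in a local ring $R$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is a point of $\Bl_\Gamma$.
\item It satisfies \eqref{eq:lin}, \eqref{eq:quad} and \eqref{eq:cub}.
\item The vector $t$ is compatible, and the edge set of every complete $3$- or $4$-partition has a generator.
\item The vector $t$ is compatible, and every biconnected set has a generator.
\end{enumerate}
In particular, \eqref{eq:lin}, \eqref{eq:quad} and \eqref{eq:cub} define $\Bl_\Gamma$ as a subscheme of $P_\Gamma$.
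\end{Thm}
\begin{proof}
The equations hold on the graph of $t\mapsto(t|_B)_B$, so (a) implies (b). Clearly (d) implies (c).

Assume (c). If $B,B'$ are adjacent, a generator for $B\cup B'$ is unimodular on one of them, say on $B$. Then $x^B|_{B\cap B'}$ is a multiple of $x^{B'}|_{B\cap B'}$, which gives \eqref{eq:quad}. A generator $y$ for a triangle is unimodular on two of its bonds. After a cyclic relabeling and a rescaling, $x^{B_1}$ and $x^{B_3}$ are restrictions of $y$. Then \eqref{eq:cub} follows from $y|_{B_2}\in Rx^{B_2}$. So (c) implies (b).

Assume (b). Fix a total order on $E$, and let $m(B)$ be the first edge $e$ for which $x^B_e$ is a unit. In the situation of (C1), Equation \eqref{eq:quad} with $e=m(B)$ and $f=m(B')$ shows that $x^B_f$ and $x^{B'}_e$ are units. Hence $e\le f\le e$, and (C1) holds. If $m$ took three distinct values on a triangle, they would lie in different sides by (C1). We could then label them $e_i=m(B_i)$ as in \eqref{eq:cub}, and that equation would give $e_1<e_2<e_3<e_1$. So (C2) holds.

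By Proposition \ref{prop:leader}, a biconnected set $X$ has a leader $e$. Rescale so that $x^B_e=1$ whenever $e\in B\subset X$. Put $y_e=1$, and for $f\neq e$ put $y_f=x^B_f$, where $B\subset X$ is a bond containing $e$ and $f$. By \eqref{eq:quad} and Lemma \ref{lem:chain}, applied to $\Gamma_X$, this does not depend on $B$. Thus $y|_B=x^B$ if $e\in B\subset X$.

If $B\subset X$ misses $e$, Lemma \ref{lem:triangle} gives a triangle in $X$ with bonds $B_1$, $B_2=B$, $B_3$ and $e\in B_1\cap B_3$. For $f,f'\in B$ we get $y_fx^B_{f'}=y_{f'}x^B_f$. This is \eqref{eq:quad} if $f,f'$ lie in the same side, and \eqref{eq:cub} with $e_1=e$ if they do not. So $y$ is a generator, and (b) implies (d).

Finally, assume (d), and let $\Lambda=\mathbb Z[z_e:e\in E]$. By induction on $|E|$, we construct a $\Lambda$-point $(\tilde t,\tilde x)$ of $P_\Gamma$ and a homomorphism $\Lambda\to R$ taking it to $(t,x)$. Its coordinates will be monomials, each $\tilde x^B$ will have a coordinate equal to $1$, and $\tilde t|_B$ will be a multiple of $\tilde x^B$.

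Each bond lies in a block, so we may treat the blocks separately and assume $E$ biconnected. Take a generator $y$ with $y_e=1$ for some $e$. By Lemma \ref{lem:generator}, $t=t_ey$. The vector $y|_{E\setminus\{e\}}$ and the $x^B$ with $e\notin B$ satisfy (d) for $\Gamma_{E\setminus\{e\}}$, so by induction they lift to $\tilde y$ and $\tilde x^B$. Now put
\[
\tilde y_e=1,\qquad \tilde t=z_e\tilde y,\qquad \tilde x^B=\tilde y|_B\ \text{ for } e\in B,
\]
and send $z_e$ to $t_e$. This completes the construction. The generic point of the integral scheme $\Spec\Lambda$ maps to the graph, so $(\tilde t,\tilde x)$ is a point of $\Bl_\Gamma$. Hence so is $(t,x)$.
\end{proof}

\begin{Cor}\label{cor:toric}
The scheme $\Bl_\Gamma$ is the toric scheme with fan $\Sigma_\Gamma$. It is smooth over $\mathbb Z$, and so is its fiber over $t=0$, which is defined in $\prod_B\mathbb P^B$ by \eqref{eq:quad} and \eqref{eq:cub}.
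\end{Cor}
\begin{proof}
The choices in the last construction amount to a generic enriched structure $p$, and $\tilde t_f=\prod_{e\lesssim_pf}z_e$. For any generic $p$, this formula defines a map from $\Spec\Lambda$ to the affine open set $\Omega_p\subset P_\Gamma$ where $x^B_e\neq0$ for the $p$-least edge $e$ of each bond $B$.

If $f$ is minimal, then $z_f=\tilde t_f$. Otherwise, let $e$ be the immediate predecessor of $f$. Then $z_f=\tilde x^B_f/\tilde x^B_e$ for a bond $B\subset\{h:e\lesssim_ph\}$ containing $e$ and $f$. So the map is a closed immersion. As $\Spec\Lambda$ is birational to $\mathbb A^E$, its image is $\Bl_\Gamma\cap\Omega_p$. These open sets cover $\Bl_\Gamma$ by the proof of the theorem, and they are the toric charts of the cones $\overline{K(\Gamma,p)}$. In such a chart, the fiber $t=0$ is given by $z_f=0$ for $f$ minimal.
\end{proof}

\section{Twisters}\label{sec:twisters}

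In this section we study a single sheaf $F_Z$ in families, and then the maps between such sheaves. On a fixed curve, sheaves of this kind appear in \cite[Section 6]{AP} and \cite{Rizzo}. The use of ideal sheaves of subcurves over a chart goes back to \cite{BH}.

\subsection{Definition and construction}

\begin{Def}\label{def:twister}
A \emph{twister} on a stable curve $C\to S$ is an $S$-flat coherent sheaf $F$ for which, \'etale locally on $S$, there exist maps
\[
\O_C\xrightarrow{\ a\ }F\xrightarrow{\ b\ }\O_C
\]
with the following property. On each geometric fiber $Y$, either $a$ and $b$ are isomorphisms, or they induce a nonsplit exact sequence
\begin{equation}\label{eq:ext}
0\lra\O_Z\lra F|_Y\lra\I_Z\lra0
\end{equation}
for some hemisphere $Z$. We say that $F|_Y$ has \emph{type} $Y$ or $Z$, respectively.
\end{Def}

Unlike in the usual terminology, a twister need not be invertible. Its fibers are torsion-free of rank $1$. The maps $a,b$ are not part of the data. The type does not depend on them: since $H^0(\I_Z)=0$, it is the support of any nonzero section of $F|_Y$. Over a local base, the type of $F$ means that of its closed fiber.

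Fix a chart $U$ centered at $Y$ and a hemisphere $Z$ with bond $B$. Let $U_B\subset U\times\mathbb P^B$ be the blowup of $J_B$, which is given by \eqref{eq:lin}. Locally on $U_B$ we have $t_e=\tau x_e$ for $e\in B$, where $\tau$ is an equation of the exceptional divisor. Let $\widetilde{\mathcal Z}$ be the preimage of $\mathcal Z$ in the curve over $U_B$, and let $\F_Z$ be its ideal sheaf.

\begin{Lem}\label{lem:model}
The sheaf $\F_Z$ is a twister. Over the exceptional divisor its type is the fiber of $\mathcal Z$, and elsewhere it is trivial.
\end{Lem}
\begin{proof}
Since $\widetilde{\mathcal Z}$ is flat over a Cartier divisor, its structure sheaf has Tor-dimension at most one over $U_B$. So $\F_Z$ is flat. Let $a$ be multiplication by $\tau$, and let $b$ be the inclusion. The terms of the exact sequence
\[
0\lra\O_{\widetilde{\mathcal Z}}\xrightarrow{\ a\ }\F_Z/\tau\F_Z\lra\F_Z/\tau\O\lra0
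\]
are flat over the exceptional divisor, so it restricts to \eqref{eq:ext} on the fibers. At a node $e\in B$, with $Z$ the branch $v=0$, we have $\F_Z=(\tau,v)$ and $uv=x_e\tau$. Hence $\F_Z$ is invertible at the nodes with $x_e\neq0$, and \eqref{eq:ext} never splits.
\end{proof}

\subsection{Twisters over Artinian rings}
In this subsection $(R,\m)$ is an Artinian local ring with separably closed residue field $k$, and $C$ is a stable curve over $R$ with closed fiber $Y$. We regard $C$ as pulled back from a chart centered at $Y$, so that $t_e\in\m$. Let $\K$ be the sheaf of total quotient rings of $C$.

Let $F$ be a twister of type $Z\neq Y$, choose $a$ and $b$, and put $\tau=ba\in\m$. Away from $Z\cap Z^c$, we trivialize $F$ by $a^{-1}$ on $Z$ and by $b$ on $Z^c$. As $F$ is flat with torsion-free fiber, this embeds $F$ in $\K$, and $F=\O_C$ away from $Z\cap Z^c$.

Fix $e\in B_Z$, write $t=t_e$, and let $Z$ be the branch $v=0$. The completed local ring is
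\[
A=R[[u,v]]/(uv-t)\subset K=R((u))\times R((v)),\qquad u\mapsto(u,t/v),\quad v\mapsto(t/u,v),
\]
and the completed stalk $\widehat F_e$ is an $A$-submodule of $K$. Here $a(1)=(1,\tau)$, and $b$ is multiplication by $(\tau,1)$.

For any factorization $t=\tau x$ in $R$, let $M(\tau,x)\subset K$ be the $A$-module generated by
\[
\alpha=(1,\tau),\qquad \beta=(x/u,\,v).
\]
We have $v\alpha=\tau\beta$ and $u\beta=x\alpha$, so $M(\tau,x)=R[[u]]\alpha+R[[v]]\beta$. Thus it consists of the pairs $(\sum c_iu^i,\sum d_iv^i)$ with
\begin{equation}\label{eq:M}
d_{-i}=\tau t^ic_i\quad(i\geq0),\qquad c_{-i}=xt^{i-1}d_i\quad(i\geq1).
\end{equation}
This also describes $A=M(1,t)$.

\begin{Lem}\label{lem:local}
There is a unique $x_e\in R$ such that $t_e=\tau x_e$ and $\widehat F_e=M(\tau,x_e)$. The sheaf $F$ is invertible at $e$ if and only if $x_e$ is a unit, and $x=(x_e)_{e\in B_Z}$ is unimodular.
\end{Lem}
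\begin{proof}
Let $\rho\colon K\to R[[u]]\times vR[[v]]$ be the $R$-linear map that discards all other monomials. By \eqref{eq:ext}, the reduction of $\widehat F_e$ modulo $\m$ projects onto $vk[[v]]$ with kernel $k[[u]]\times0$. So $\rho|_{\widehat F_e}$ is bijective modulo $\m$. Its target is flat and $\m$ is nilpotent, so it is bijective.

We have $\alpha\in\widehat F_e$ and $\rho(\alpha)=(1,0)$. Let $\gamma=(\phi,v+\psi)$ be the element of $\widehat F_e$ with $\rho(\gamma)=(0,v)$, so that $\phi\in u^{-1}R[u^{-1}]$ and $\psi\in R[v^{-1}]$. Since $b(\gamma)=(\tau\phi,v+\psi)$ lies in $A$, Equation \eqref{eq:M} gives $\psi=0$. Then $u\gamma=(u\phi,t)$ has the same image under $\rho$ as $x_e\alpha$, where $x_e$ is the coefficient of $u^{-1}$ in $\phi$. Hence $u\gamma=x_e\alpha$, that is, $\phi=x_e/u$ and $t=\tau x_e$.

Thus $M(\tau,x_e)\subset\widehat F_e$, and equality holds because $\rho$ is already surjective on $M(\tau,x_e)$. The uniqueness of $x_e$ follows from that of $\gamma$. If $x_e$ is a unit, $\beta$ freely generates $\widehat F_e$. If not, the reduction of $\widehat F_e$ is $k[[u]]\times vk[[v]]$, which is not free. If this happened for all $e\in B_Z$, the sequence \eqref{eq:ext} would split.
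\end{proof}

We call $(\tau,x)$ the \emph{invariants} of $(F,a,b)$. Multiplying $a$ by a unit $c$ changes them to $(c\tau,x/c)$. For a pullback of $\F_Z$, the generators $\tau$ and $v$ become $\alpha$ and $\beta$, so the invariants are the values of the functions $\tau,x_e$ on $U_B$.

\begin{Lem}\label{lem:constant}
Let $Z_1,\dots,Z_r$ be a partition of $Y$ into connected subcurves. Let $h\in H^0(\K)$ be regular away from the nodes where two of them meet. Suppose that, at each such node, the expansion $h=(\sum p_iu^i,\sum q_iv^i)$ satisfies $p_{-i}\in\m q_i$ and $q_{-i}\in\m p_i$ for all $i\ge1$. Then $h$ equals a constant $h_j\in R$ on each $Z_j$.
\end{Lem}
\begin{proof}
The hypothesis is unchanged if we subtract a constant on each $Z_j$. Suppose $h\in\m^n\K$, and consider its class in $(\m^n/\m^{n+1})\otimes_k\K_Y$. This class is regular away from the given nodes, since $\K/\O_C$ is flat over $R$. By hypothesis it has no poles on the branches of those nodes. So it is constant on each $Z_j$, and after subtracting constants we have $h\in\m^{n+1}\K$. We conclude because $\m$ is nilpotent.
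\end{proof}

\begin{Prop}\label{prop:hom}
Let $Z_1,\dots,Z_r$ be a complete partition, and let $F_i$ be twisters with invariants $(\tau_i,x^i)$. Consider one of the following modules:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Hom(F_1,F_2)$, where $r=2$ and both types are $Z_1$;
\item $\Hom(F_1\otimes F_2,\O_C)$, where $r=2$ and the types are $Z_1,Z_2$;
\item $\Hom(F_1\otimes F_2,F_3)$, where $r=3$ and the types are $Z_1,Z_2,Z_1\cup Z_2$.
\end{enumerate}
Its elements are exactly the multiplications by constants $h_i\in R$ on $Z_i$ such that
\begin{equation}\label{eq:hom}
h_ix^i_e=h_jx^j_e\quad\text{and}\quad h_i\tau_j=h_j\tau_i\qquad\text{for all $i\ne j$ and $e\in E_{ij}$.}
\end{equation}
Such a map is nonzero on $Y$ if and only if $(h_i)$ is unimodular.
\end{Prop}
\begin{proof}
In each case the target lies in $\K$, so a map is multiplication by some $h\in H^0(\K)$. This $h$ must be regular away from $\bigcup E_{ij}$, and must satisfy one condition at each of those nodes. Write $h=(\sum p_iu^i,\sum q_iv^i)$ there. There are two kinds of conditions.

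In case (i), and at $E_{13}$ and $E_{23}$ in case (iii), the condition has the form $hM(\tau,x)\subset M(\tau',x')$. Applying \eqref{eq:M} to $h\alpha$ and $h\beta$ gives, in particular,
\begin{equation}\label{eq:polar}
p_{-i}=\tau x't^{i-1}q_i,\qquad q_{-i}=\tau'xt^{i-1}p_i\qquad(i\geq1).
\end{equation}
If $h=(p,q)$ is a pair of constants, the condition is equivalent to
\begin{equation}\label{eq:const}
p\tau'=q\tau,\qquad px=qx'.
\end{equation}

At $E_{12}$ in cases (ii) and (iii), the condition is $hM(\tau,x)M'\subset A$, where $M'$ is generated by $(\tau',1)$ and $(u,x'/v)$, with $\tau'x'=t$. The product $M(\tau,x)M'$ is generated by
\[
(\tau',\tau),\qquad(x,x'),\qquad(u,\tau x'/v),\qquad(\tau'x/u,v).
\]
The last two generators again give \eqref{eq:polar}. For constant $h=(p,q)$, the first two give \eqref{eq:const}. The last two then ask for $q\tau x'=pt$ and $p\tau'x=qt$, which follow from \eqref{eq:const}.

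As $\tau,\tau'\in\m$, Equation \eqref{eq:polar} and Lemma \ref{lem:constant} show that $h$ is constant on each $Z_i$. The conditions \eqref{eq:const} are then \eqref{eq:hom}.
\end{proof}

\subsection{Classification}

\begin{Prop}\label{prop:classify}
Let $R$ be a strictly henselian Noetherian local ring. Let $C$ be a stable curve over $R$, pulled back from a chart $U$ centered at its closed fiber $Y$. For a hemisphere $Z$ with bond $B$, pulling back $\F_Z$ gives a bijection
\[
\{x\in\mathbb P^B(R): t|_B\in Rx\}\lra\{\text{twisters of type $Z$ on $C$}\}/\simeq.
\]
Every twister of type $Y$ is trivial.
\end{Prop}
\begin{proof}
For type $Y$, the map $a$ is an isomorphism on the closed fiber, hence an isomorphism.

Suppose that $R$ is Artinian. By Proposition \ref{prop:hom}(i), isomorphic twisters have invariants with $x'=cx$ for a unit $c$. Conversely, if $x'=cx$, then $\tau x=t|_B=\tau'x'$ gives $\tau=c\tau'$, and $(h_1,h_2)=(c,1)$ is an isomorphism. Together with Lemma \ref{lem:local}, this proves the statement. The same proposition gives $\operatorname{End}(F)=R$; in particular, the fibers of a twister are simple.

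For general $R$, injectivity follows from the Artinian case and Krull's intersection theorem. Now let $F$ be a twister of type $Z$, and put $V=U_B\times_U\Spec R$. Isomorphisms between the pullbacks of the flat sheaves $F$ and $\F_Z$ are represented by a $V$-scheme $I$ of finite type \cite[III, 7.7.8]{EGA}. By the Artinian case, $I(R')$ is a nonempty $(R')^\times$-torsor for every Artinian local $R$-algebra $R'$ with the same residue field $k$ as $R$. Hence $I$ has a $k$-point, and it is smooth over $R$ at that point by the infinitesimal criterion \cite[IV, 17.14.2]{EGA}. As $R$ is henselian, $I(R)\neq\emptyset$.
\end{proof}

\section{Generalized enriched curves and their moduli stack}\label{sec:moduli}

In this section we define the moduli functor, show that $\Eb_g$ represents it, and prove that its conditions cannot be weakened.

\subsection{The local problem}

\begin{Def}\label{def:system}
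Let $C$ be a stable curve over a strictly henselian Noetherian local ring $R$, with closed fiber $Y$. An \emph{enriched system} on $C$ consists of $F_Y=\O_C$ and, for each hemisphere $Z$, the isomorphism class of a twister $F_Z$ of type $Z$, subject to the following conditions.
\begin{enumerate}
\item[(P)] If $Z,W$ are hemispheres without common components and $Z\cup W$ is a hemisphere or is $Y$, there is a map $\mu_{Z,W}\colon F_Z\otimes F_W\to F_{Z\cup W}$ that is nonzero on $Y$.
\item[(A)] For every ordered complete $4$-partition, the maps
\[
\mu_{Z_1\cup Z_2,Z_3}\circ(\mu_{Z_1,Z_2}\otimes1)\quad\text{and}\quad\mu_{Z_1,Z_2\cup Z_3}\circ(1\otimes\mu_{Z_2,Z_3})
\]
are proportional over $R$.
\end{enumerate}
\end{Def}

In (P), either $W=Z^c$ or $(Z,W,(Z\cup W)^c)$ is a complete $3$-partition. The next proof shows that $\mu_{Z,W}$ is unique up to a unit of $R$, so (A) does not depend on the choices.

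\begin{Prop}\label{prop:localmoduli}
In the setting of Proposition \ref{prop:classify}, the map $\sigma\mapsto(\sigma^*\F_Z)$ is a bijection from the set of lifts $\sigma\colon\Spec R\to\widetilde U$ to the set of enriched systems on $C$.
\end{Prop}
\begin{proof}
By Proposition \ref{prop:classify}, a collection of twisters is the same as a collection of points $x^Z\in\mathbb P^{B_Z}(R)$ satisfying \eqref{eq:lin}. We must show that (P) and (A) hold if and only if $x^Z=x^{Z^c}$ for all $Z$ and $(t,x)\in\Bl_\Gamma(R)$.

Formation of $\Hom$ commutes with the faithfully flat extension $R\to\widehat R$. So the existence of a map that is nonzero on $Y$, the property that one map is a multiple of another, and the equations of $\Bl_\Gamma$ can all be tested over $\widehat R$. We may therefore assume that $R$ is complete. By the theorem on formal functions, Proposition \ref{prop:hom} then holds over $R$, and composition of maps is multiplication of the constants. We treat the complete partitions according to their number of parts.

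\smallskip\noindent\emph{Two parts.} By Proposition \ref{prop:hom}(ii), $\mu_{Z,Z^c}$ exists if and only if $x^Z=x^{Z^c}$ in $\mathbb P^{B_Z}(R)$, and it is then unique up to a unit. Assume this for all $Z$, and normalize the invariants of $F_Z$ and $F_{Z^c}$ so that they have the same vector $x^{B_Z}$.

\smallskip\noindent\emph{Three parts.} Let $X$ be the triangle, and put $B_i=B_{Z_i}$. The first equations in \eqref{eq:hom} say that the vectors $h_ix^{B_i}$ are the restrictions of a single $y\in R^X$. This $y$ is unimodular exactly when $(h_i)$ is. In that case $t|_X=cy$ for some $c\in R$, by Lemma \ref{lem:generator}. So $\tau_i=ch_i$, and the second equations in \eqref{eq:hom} hold automatically. Thus the maps $\mu_{Z_1,Z_2}$ correspond to the generators for $X$, which are unique up to a unit. Assume from now on that all triangles have generators.

\smallskip\noindent\emph{Four parts.} Let $X$ be the edge set of the partition. By Theorem \ref{thm:equations}(c), it remains to show that (A) holds for all orderings of the partition if and only if $X$ has a generator.

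Let $\{i,j,k,l\}=\{1,2,3,4\}$. The bonds in $X$ are the four $B_i=B_{Z_i}$ and the three $B_{ij}=B_{kl}=B_{Z_i\cup Z_j}$. Let $X_{ij}=B_i\cup B_j=B_{ij}\sqcup E_{ij}$ be the triangle of $(Z_i,Z_j,Z_k\cup Z_l)$. Choose a generator $y^{ij}$ for it, and write $y^{ij}|_{B_{ij}}=\lambda_{ij}x^{B_{ij}}$. Since $X_{ij}\cup X_{kl}=X$ and $X_{ij}\cap X_{kl}=B_{ij}$, we can define $w^{ij|kl}\in R^X$ by
\[
w^{ij|kl}|_{X_{ij}}=\lambda_{kl}\,y^{ij},\qquad w^{ij|kl}|_{X_{kl}}=\lambda_{ij}\,y^{kl}.
\]
Its restriction to $B$ lies in $Rx^B$ for $B=B_1,\dots,B_4$ and for $B=B_{ij}$.

On $(Z_i,Z_j,Z_k,Z_l)$, the product of $F_{Z_i}$ and $F_{Z_j}$ is given by constants $(h_i,h_j,\lambda_{ij},\lambda_{ij})$, read from $y^{ij}$. The product of $F_{Z_i\cup Z_j}$ and $F_{Z_k}$, in either order, is given by constants $(\lambda_{kl},\lambda_{kl},h_k,h_l)$, read from $y^{kl}$. So the constants $c_n$ of their composition are determined by $w^{ij|kl}|_{B_n}=c_nx^{B_n}$. Therefore (A) says that the three vectors $w^{12|34}$, $w^{13|24}$, $w^{14|23}$ are pairwise proportional.

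Suppose that $w^{1j|kl}$ is not unimodular. Then $\lambda_{1j}$ is not a unit, so the unit entries of $y^{1j}$ all lie in $E_{1j}$. Hence $y^{1j}|_{B_1}$ is a unit multiple of $x^{B_1}$, and the unit entries of $x^{B_1}$ also lie in $E_{1j}$. This can happen for at most one $j$. So at least two of the three vectors are unimodular.

Assume (A). If all three are unimodular, they agree up to units and give a generator for $X$. Otherwise, say that $w^{12|34}$ is not unimodular. The vector $w=w^{13|24}$ is a unit multiple of $w^{14|23}$, so we need only check that $w|_{B_{12}}\in Rx^{B_{12}}$. Choose $e\in E_{12}$ with $y^{12}_e$ a unit. On each of $B_1$ and $B_2$, the vector $w$ is a multiple of $y^{12}$, and the factor must be $w_e/y_e^{12}$. Thus $w|_{X_{12}}$ is a multiple of $y^{12}$, as needed.

Conversely, let $y$ be a generator for $X$. It is unimodular on $X_{ij}$ or on $X_{kl}$, say on $X_{ij}$. By Lemma \ref{lem:generator}, we may take $y^{ij}=y|_{X_{ij}}$, and $y|_{X_{kl}}=\nu y^{kl}$ for some $\nu\in R$. Then $\lambda_{ij}=\nu\lambda_{kl}$, so $w^{ij|kl}=\lambda_{kl}y$. All three vectors are thus multiples of $y$, and at least two are unit multiples. So they are pairwise proportional.
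\end{proof}

\subsection{The global problem}
For a stable curve $C\to S$, let $\Tw_{C/S}$ be the sheaf on the small \'etale site of $S$ associated with the presheaf of isomorphism classes of twisters. Its stalk at a geometric point $s$ is the set of isomorphism classes of twisters over $\O^{sh}_{S,s}$. Indeed, isomorphisms spread out to an \'etale neighborhood, and twisters spread out to twisters by Proposition \ref{prop:classify} and Lemma \ref{lem:model}.

\begin{Def}
A \emph{generalized enriched structure} on $C\to S$ is a subsheaf $\T\subset\Tw_{C/S}$ whose stalks are enriched systems.
\end{Def}

Enriched systems are preserved by local homomorphisms of strictly henselian rings. So, for $f\colon S'\to S$, the image of $f^{-1}\T$ in $\Tw_{C_{S'}/S'}$ is again a generalized enriched structure, the \emph{pullback} of $\T$. Over an algebraically closed field, the definition reduces to the conditions of Theorem \ref{thm:A}.

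\begin{Thm}\label{thm:moduli}
For the curve over $\Eb_g$, the whole sheaf $\Tw$ is a generalized enriched structure. For every stable curve $C\to S$ of genus $g$, pulling it back gives a bijection between the lifts of $S\to\Mb_g$ to $\Eb_g$ and the generalized enriched structures on $C\to S$.
\end{Thm}
\begin{proof}
In a strict local ring of $\Eb_g$, the $t_e$ are nonzerodivisors and the ideals $J_B$ are principal. By Proposition \ref{prop:classify}, there is exactly one twister of each type over this ring. By Proposition \ref{prop:localmoduli}, these twisters form an enriched system. This proves the first statement. Moreover, every hemisphere of $\Gamma_X$ comes from a hemisphere of $\Gamma$. So, over $\widetilde U$, the sheaves $\F_Z$ and $\O$ give all elements of all stalks of $\Tw$.

Two lifts inducing the same structure agree on every $\Spec\O^{sh}_{S,s}$ by Proposition \ref{prop:localmoduli}, so they are equal.

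Conversely, let $\T$ be given, and let $s$ be a geometric point of $S$. By the same proposition, $\T_s$ comes from a lift $\Spec\O^{sh}_{S,s}\to\widetilde U$. This extends to a lift $\sigma\colon S'\to\widetilde U$ on an \'etale neighborhood $S'$ of $s$. After shrinking $S'$, the finitely many sheaves $\sigma^*\F_Z$ are sections of $\T$. Then the pullback of $\Tw$ is contained in $\T|_{S'}$. The two are equal, since every stalk of either has exactly one element of each type. By uniqueness, these local lifts glue.
\end{proof}

We can now read the tropical data of \cite{AP} directly from the sheaves.

\begin{Cor}\label{cor:strata}
Let $(F_Z)$ be an enriched system on a stable curve $Y$ over an algebraically closed field $k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Put $e\lesssim f$ if $e=f$, or if there is a hemisphere $Z$ with $e,f\in B_Z$ and $F_Z$ invertible at $e$. Then $\lesssim$ is the enriched structure $p$ on $\Gamma$ whose torus orbit in $\E_Y$ contains $(F_Z)$.
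\item All the $F_Z$ are invertible if and only if there is a regular smoothing $\mathcal Y$ of $Y$ with $F_Z\simeq\O_{\mathcal Y}(-Z)|_Y$ for all $Z$.
\end{enumerate}
\end{Cor}
\begin{proof}
On the orbit of $K(\Gamma,p)$, we have $x^B_e\ne0$ exactly when $\ell_e=\min_{f\in B}\ell_f$ for $\ell\in K(\Gamma,p)$. Every bond has a $p$-least edge \cite[Proposition 3.8]{AP}, so this means that $e\lesssim_pf$ for all $f\in B$. Conversely, if $e\lesssim_pf$ and $e\ne f$, the biconnected set $\{h:e\lesssim_ph\}$ contains a bond through $e$ and $f$. Now (i) follows from Lemma \ref{lem:local}.

If all $F_Z$ are invertible, generators for the blocks give a compatible $y\in(k^\times)^E$. An arc $\Spec k[[s]]\to U$ with $t_e=y_es$ defines a regular smoothing $\mathcal Y$. It lifts to $\widetilde U$ through the given point, and $\F_Z$ pulls back to the ideal of $Z$ in $\mathcal Y$. The converse is clear.
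\end{proof}

The connected components of the complement of a component $Y_i$ are hemispheres. So the sheaves in (ii) and Main\`o's sheaves $\O_{\mathcal Y}(Y_i)|_Y$ determine each other. This completes the proof of Theorem \ref{thm:A}.

\subsection{The conditions are necessary}
Here $Y$ is a stable curve over an algebraically closed field $k$, so $t=0$. We identify an edge with the corresponding basis vector.

\begin{Prop}\label{prop:sharp}
Fix a complete partition of $Y$, up to order.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If it has four parts, there is a collection of twisters satisfying \textup{(P)} for which \textup{(A)} fails for this partition and for no other.
\item If it has three parts, there is a collection of twisters for which \textup{(P)} fails for this partition and for no other, and \textup{(A)} holds for all complete $4$-partitions whose products exist.
\item If it is $(Z,Z^c)$ with $|B_Z|\geq2$, there are distinct enriched systems that differ only in $F_Z$ and $F_{Z^c}$.
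\end{enumerate}
\end{Prop}
\begin{proof}
We use the translation of (P) and (A) into generators from the proof of Proposition \ref{prop:localmoduli}. Let $X$ be the edge set of the partition. For $B\not\subset X$, put $x^B=\sum_{e\in B\setminus X}e$. However we choose the remaining $x^B$, every $X'\not\subset X$ has the generator $\sum_{e\in X'\setminus X}e$. So only the subsets of $X$ need to be considered.

For (iii), let $x^{B_Z}$ vary. For (ii), take $x^{B_i}=e_i$ with $e_1,e_2,e_3$ as in \eqref{eq:cub}; then that equation fails.

For (i), choose $e\in E_{12}$, $f\in E_{34}$ and $\lambda,\lambda'\in k^\times$. Fix $x^{B_{12}}$ arbitrarily, and put
\begin{equation}\label{eq:example}
x^{B_1}=x^{B_2}=e,\quad x^{B_3}=x^{B_4}=f,\quad x^{B_{13}}=e+\lambda f,\quad x^{B_{14}}=e+\lambda'f.
\end{equation}
The triangles $X_{12}$ and $X_{34}$ have generators $e$ and $f$, respectively. The triangles $X_{13},X_{24}$ have the generator $e+\lambda f$, and $X_{14},X_{23}$ have the generator $e+\lambda'f$. But $X$ has a generator if and only if $\lambda=\lambda'$.
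\end{proof}

A graph with a $K_4$ minor has first Betti number at least $3$, and $K_4$ is the dual graph of a stable curve of every genus $g\geq3$. So (A) can be dropped from the description of $\Eb_g$ only for $g=2$.

Main\`o's condition prescribes the isomorphism class of a tensor product. The last statement of Theorem \ref{thm:C} says that no conditions of that kind can describe the boundary. Here is its precise form.

\begin{Prop}\label{prop:nogo}
Let $Y$ have dual graph $K_4$. There is a collection $F$ of twisters on $Y$ that satisfies \textup{(P)}, is not an enriched system, and has the following property. For every expression $\Phi$ formed from the $F_Z$ and $\O_Y$ by $\otimes$ and $\mathcal Hom$, there is an enriched system $F'$ with $\Phi(F)\simeq\Phi(F')$.
\end{Prop}
\begin{proof}
Let $F(\lambda,\lambda')$ be the collection \eqref{eq:example}, and take $F=F(\lambda,\lambda')$ with $\lambda\ne\lambda'$. If $\Phi$ involves neither $F_{Z_1\cup Z_3}$ nor $F_{Z_2\cup Z_4}$, take $F'=F(\lambda',\lambda')$.

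Otherwise, let $G$ be the group of line bundles obtained from $\O_Y$ by changing the gluing at the node $q=Z_1\cap Z_4$. The sheaves $F_{Z_1\cup Z_4}$ and $F_{Z_2\cup Z_3}$ are direct images of line bundles on the normalization of $Y$ at $Z_1\cap Z_3$ and $Z_2\cap Z_4$. Its dual graph is a $4$-cycle through $q$, and the restrictions of these line bundles to the components do not depend on $\lambda'$. So changing $\lambda'$ tensors these two sheaves by elements of $G$. Hence
\[
\Phi(F)\simeq\Phi(F(\lambda,\lambda))\otimes L\qquad\text{for some $L\in G$.}
\]
The sheaves $F_{Z_1\cup Z_3}$ and $F_{Z_2\cup Z_4}$ are direct images from the normalization at $q$, so they are invariant under $G$. One of them occurs in $\Phi$, and this occurrence absorbs $L$. We can thus take $F'=F(\lambda,\lambda)$.
\end{proof}

\section{Final remarks}\label{sec:final}

We end with Problem (2), working over $\mathbb C$. Abreu and Pacini consider nodal curves of genus $0$ with smooth marked points $s_0$, $s_\infty$ and $s_e$ for $e\in E$. Each bond $B$ gives weight $1$ to $s_0$, weight $1/|B|$ to $s_\infty$ and to the $s_e$ with $e\in B$, and weight $0$ to the other points. They call such a curve stable if
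\begin{enumerate}
\item[(S1)] for every $B$, coincident points have total weight at most $1$;
\item[(S2)] for every $B$, the dualizing sheaf twisted by the weighted points has positive degree on every component.
\end{enumerate}
Their Conjecture 6.1 states that $\E_Y$ is isomorphic to the moduli space of these curves.

We will see that (S2) excludes the Losev--Manin spaces, which were a motivating example. So we also consider the amended condition
\begin{enumerate}
\item[(S2$'$)] on every component, the degree is positive for some $B$.
\end{enumerate}
Conditions (S1) and (S2$'$) are stability with respect to a simplicial complex of allowed collisions, and they define a proper moduli space by \cite{BB}.

\begin{Prop}\label{prop:conj}
Let the dual graph $\Gamma$ of $Y$ be biconnected, with $n$ vertices and $\delta\geq2$ edges.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The moduli space defined by \textup{(S1)} and \textup{(S2)} is isomorphic to $\E_Y$ if and only if $n=2$.
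\item The moduli space defined by \textup{(S1)} and \textup{(S2$'$)} is isomorphic to $\E_Y$ if and only if $n=2$ or $\Gamma$ is a cycle.
\end{enumerate}
\end{Prop}
\begin{proof}
Condition (S1) says that $s_0$ differs from all other points, and that the set $S_\infty=\{e:s_e=s_\infty\}$ contains no bond.

Assume (S2) and fix $B$. A reducible curve has two tails, each of weight at least $1+1/|B|$. The total weight is only $2+1/|B|$, so the curve is smooth. Choose an affine coordinate with a pole at $s_0$ and a zero at $s_\infty$, and let $z_e$ be its value at $s_e$. The moduli space is the open subset of $\mathbb P^E_{\mathbb C}$ where $z|_B\neq0$ for all $B$. It is proper only when $E$ is the unique bond, that is, when $n=2$. In that case it is $\mathbb P^E_{\mathbb C}=\E_Y$. This proves (i).

Assume (S2$'$). Every tail contains $s_0$ or $s_\infty$, so the curve is a chain of $r\geq1$ components from $s_0$ to $s_\infty$. Let $S_i$ be the set of $e\notin S_\infty$ with $s_e$ on the $i$-th component. Condition (S2$'$) says that each $S_i$ is nonempty and that $S_r\cup S_\infty$ contains a bond. The curves with given $(S_1,\dots,S_r,S_\infty)$ form a torus of dimension $\delta-|S_\infty|-r$. So the number of strata of dimension $\delta-2$ is
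\[
\delta+\#\{X\subsetneq E: X\text{ contains a bond}\}.
\]
The orbits of dimension $\delta-2$ in $\E_Y$ correspond to the enriched structures on $\Gamma$ with two equivalence classes. Their number is
\[
\delta+\#\{X\subsetneq E: X\text{ is biconnected and }|X|\geq2\}.
\]
For a space stratified by tori, the virtual Poincar\'e polynomial determines the number of strata of each dimension. A biconnected set with at least two edges contains a bond. So, if the two spaces are isomorphic, every proper subset of $E$ containing a bond is biconnected.

Suppose that $\Gamma-v$ contains a cycle for some vertex $v$, and let $f$ be an edge of this cycle. Then $X=B_{\{v\}}\cup\{f\}$ is a proper subset of $E$, and it is not biconnected because $f$ is a loop of $\Gamma_X$. Hence every $\Gamma-v$ must be a tree, that is, $\delta-\deg v=n-2$. Summing over $v$ gives $(n-2)\delta=n(n-2)$. So $n=2$, or $\delta=n$ and $\Gamma$ is a cycle.

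Conversely, if $n=2$, then $r=1$ and we get $\mathbb P^E_{\mathbb C}$ as before. If $\Gamma$ is a cycle with $n\geq3$, the moduli space is Hassett's space with weights $(1,1-1/\delta,1/\delta,\dots,1/\delta)$. The reduction map from the Losev--Manin space, which has weights $(1,1,1/\delta,\dots,1/\delta)$, contracts only tails with two marked points. It is therefore an isomorphism \cite[Corollary 4.7]{H}. The Losev--Manin space is $\E_Y$ by \cite[Section 6]{AP}.
\end{proof}

For instance, a $3$-cycle with one edge doubled gives a counterexample under both readings. For the related question of which toric varieties of graph associahedra are Hassett spaces, see \cite{RJR}.

\end{document}
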